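# Defining automorphism groups in FPC by partition refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahan proved that fixed-point logic with counting (FPC) defines a generating set for the automorphism group of every polynomially bounded colour-class graph with ordered colour-class generators. We give a short proof of this theorem. A group with ordered generators acts faithfully on the blocks of a definable ordered partition of pairs, and its elements can be read back from this action. The automorphisms in the group form the kernel of a second action of the same kind. What remains is to compute a pointwise stabiliser on an ordered set. The proof needs no bound on the local groups and applies to any signature. It also shows that accessible subgroups of groups with ordered generators are definable in FPC, without the group order operator and without commutativity.

## 1 Introduction

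A recurring difficulty in the search for a logic for polynomial time is that algorithms use an ordering of their input, which a formula cannot see. Permutation group algorithms are an important example. The Schreier–Sims algorithm [13, 8] stabilises points one after another, and so it needs to know which point comes next.

Dahan [4] introduced Group Order Logic, $\mathsf{FP}+\mathsf{ord}$, which extends FPC with an operator for the order of a permutation group. In [5], he studied when a logic can define generators for a subgroup. He showed that this is impossible in general, even for accessible subgroups, but possible in $\mathsf{FP}+\mathsf{ord}$ when the generators of the ambient group are ordered.

His main theorem [5, Theorem 5.9] states that FPC defines generators for the automorphism group on the class $\mathrm{PBCG}^<_k$ (Definition 4.1 below). This class includes graphs with abelian colours, which FPC cannot canonise [3].

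The proof in [5] adapts the Schreier–Sims algorithm to an unordered domain. It introduces partially strong generating sets and expresses sifting, insertion and saturation in $\mathsf{FP}+\mathsf{ord}$. A second saturation argument removes the operator for abelian groups. The proof then enumerates the local groups, replaces them by their centres, and descends Babai's tower of subgroups [2].

**Contributions.** We prove the main theorem of [5] without any of these steps, by moving the group to an ordered domain. The proof rests on two observations about a group $G\le\mathrm{Sym}(A)$ with ordered generators.

First, let $G$ act on the second coordinate of $A^2$. Then the image of the diagonal under $g$ is the graph of $g$. Separating the diagonal from its complement and refining until $G$ permutes the blocks therefore gives an ordered set from which every element of $G$ can be recovered (Lemma 3.2).

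Second, let $G$ act on all coordinates, and start the same refinement from the relations of the structure. The elements of $G$ that fix every block are then exactly the automorphisms in $G$ (Theorem 4.2).

The Immerman–Vardi theorem now lets us use the ordinary pointwise stabiliser algorithm unchanged. We include the short classical proof of that algorithm, so we assume only the Immerman–Vardi theorem and basic properties of FPC. No result of [5] is used.

The argument also gives more. Theorem 4.2 needs neither colours nor a bound on group orders. Theorem 5.2 recovers both accessibility theorems of [5] and removes the commutativity hypothesis from the one for FPC.

The individual tools are known. The refinement is Moore's procedure for minimising automata [11]. Ordering classes of tuples by a fixed point and computing on the quotient goes back to Abiteboul and Vianu [1]; see also Otto [12]. Dawar, Grädel and Pakusa [6] use such orderings to run algebraic algorithms on Cai–Fürer–Immerman structures. Goenka and Thakkar [9] run group algorithms on the numerical domain, which they reach through second-order quantifiers. Automorphism groups appear as kernels of actions on classes of pairs in the theory of coherent configurations (see [7, Section 7]), and kernels of definable morphisms are used to represent subgroups in [4]. Our contribution is to see that one refinement supplies both a copy of $G$ from which its elements are definable and an action with the required kernel.

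**Outline.** Section 2 fixes notation and recalls the classical algorithm. Section 3 constructs the copy of $G$, and Section 4 proves the main theorem. Section 5 treats accessible subgroups and is not needed for the main theorem.

## 2 Preliminaries

We follow the conventions of [5]. Structures are finite, non-empty and relational. A structure $\mathfrak A$ has domain $A$, and $n:=|A|$. We write $[p]:=\{1,\dots,p\}$. Permutations compose from right to left and are identified with their graphs.

FPC extends first-order logic with inflationary fixed points and counting terms [12]. Its variables range over $A$ or over the ordered *numerical domain* $A^{\le}:=\{0,\dots,n\}$. A *type* $T$ is a word over $\{\mathrm{elem},\mathrm{numb}\}$, and $A^T$ is the corresponding product of copies of $A$ and $A^\le$. Relations of the signature may have mixed types, and automorphisms fix numerical coordinates. We treat a polynomially bounded integer, coded by a tuple, as one numerical variable. FPC can count the tuples in a definable relation.

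*Definable* means definable by one FPC formula on the whole class of structures under consideration. A sequence of relations $U_1,\dots,U_s$ is a *definable list* if $\{(j,y)\mid y\in U_j\}$ is definable, with $j$ numerical.

An *ordered generating set* for $G\le \mathrm{Sym}(A^T)$ is a definable list of permutations that generates $G$. In [5, Definition 4.1], entries that are not permutations are allowed and ignored. The two notions agree, since a first-order test can replace such entries by the identity.

We use two standard facts.

- **Invariance.** An automorphism of $\mathfrak A$ maps each entry of a definable list onto itself.
- **The Immerman–Vardi theorem** [10, 14]. Every polynomial-time query on ordered structures is definable in fixed-point logic. Thus, if a polynomial-time algorithm is applied to definable relations on $A^\le$, its output, coded as a relation on $A^\le$, is definable.

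### Subgroups on an ordered domain

The following lemma involves no logic. Its proof consists of Schreier's lemma and Sims's method for shortening a list of generators.

**Lemma 2.1** ([13, 8]). *Let $G_0\ge\dots\ge G_m$ be subgroups of $\mathrm{Sym}([N])$ with $|G_i:G_{i+1}|\le b$ for all $i$. Suppose we are given a list $S$ generating $G_0$, and an oracle that decides, for given $i$ and $g\in G_i$, whether $g\in G_{i+1}$. Then generators for $G_m$ can be computed in time polynomial in $N$, $m$, $b$ and $|S|$.*

*In particular, generators for the pointwise stabiliser in $G_0$ of a subset of $[N]$ can be computed in polynomial time.*

*Proof.* It suffices to turn a list $S$ generating $G_i$ into a list of at most $N^2$ generators for $G_{i+1}$.

Start with $R:=\{\mathrm{Id}\}$. While there are $s\in S$ and $u\in R$ such that $v^{-1}su\notin G_{i+1}$ for all $v\in R$, add the first such $su$ to $R$. The elements of $R$ lie in distinct left cosets of $G_{i+1}$, so $|R|\le b$. Let $S'$ list those products $v^{-1}su$, with $s\in S$ and $u,v\in R$, that lie in $G_{i+1}$.

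Write any $h\in G_{i+1}$ as $s_t\cdots s_1$ with $s_j\in S$. Put $u_0:=\mathrm{Id}$, and successively choose $u_j\in R$ with $u_j^{-1}s_ju_{j-1}\in S'$. The product of these elements telescopes to $u_t^{-1}h$. Hence $u_t\in G_{i+1}$, which forces $u_t=\mathrm{Id}$. So $S'$ generates $G_{i+1}$.

Now shorten $S'$. Whenever two entries $g,h$ have the same least moved point $x$ and $g(x)=h(x)$, replace $h$ by $g^{-1}h$. Discard all identities. The generated group does not change. Since $g^{-1}h$ fixes $1,\dots,x$, each entry is replaced at most $N$ times. At the end, the entries have distinct pairs $(x,g(x))$, so at most $N^2$ remain.

For the pointwise stabiliser of $\{x_1,\dots,x_m\}$, let $G_i$ be the subgroup fixing $x_1,\dots,x_i$. We may take $b=N$, and the oracle only tests whether $g(x_{i+1})=x_{i+1}$. ∎

## 3 Numerical copies of groups with ordered generators

We first define an ordered partition whose blocks are permuted by a given group. This is the only fixed point over unordered elements in the proof of the main theorem.

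**Lemma 3.1.** *Let $g_1,\dots,g_r$ be a definable list of permutations of $Y=A^T$, and let $U_1,\dots,U_s$ be a definable list of subsets of $Y$. There is a definable list $B_1,\dots,B_p$ of non-empty blocks partitioning $Y$ such that:*

1. *each $U_j$ is a union of blocks;*
2. *the group $\langle g_1,\dots,g_r\rangle$ permutes the blocks;*
3. *the permutations of $[p]$ induced by $g_1,\dots,g_r$ form a definable list.*

*Proof.* We represent an ordered partition by the relation $y\prec z$, meaning that the block of $y$ comes strictly before that of $z$. We write $y\sim z$ if neither $y\prec z$ nor $z\prec y$.

Let $y\prec_0 z$ hold if some $U_j$ contains exactly one of $y,z$, and the first such set contains $z$. Put $g_0:=\mathrm{Id}$ and define
$$
y\prec_{t+1}z\quad:\Longleftrightarrow\quad
\exists i\in\{0,\dots,r\}\ \bigl(g_iy\prec_t g_iz\ \wedge\ \forall j<i\ \ g_jy\sim_t g_jz\bigr). \tag{1}
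$$
Both definitions are lexicographic comparisons. The first compares membership in $U_1,\dots,U_s$. The second compares the sequences of $\prec_t$-blocks containing the images under $g_0,\dots,g_r$. Hence every $\prec_t$ represents an ordered partition.

Taking $i=0$ shows that ${\prec_t}\subseteq{\prec_{t+1}}$. The limit $\prec$ is therefore definable: it is the inflationary fixed point of the disjunction of $y\prec_0z$ with the right-hand side of (1).

At the limit, $y\sim z$ implies that $y$ and $z$ lie in the same sets $U_j$, which proves item 1. It also implies $g_iy\sim g_iz$ for every $i$, so $g_i$ maps each block into a block. The same holds for $g_i^{-1}$, which is a power of $g_i$. This proves item 2.

To number the blocks, put $c(y):=\#\{z\mid z\prec y\}$. This function is constant on blocks and strictly increases from one block to the next. Let $B_j$ be the set on which $c$ takes its $j$-th smallest value. These sets form a definable list. Finally, $g_i$ sends $j$ to $j'$ if and only if $g_iy\in B_{j'}$ for some $y\in B_j$, which proves item 3. ∎

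Applying the lemma to the diagonal gives a faithful action.

**Lemma 3.2.** *Let $X=A^T$, and let $g_1,\dots,g_r$ be an ordered generating set for $G\le\mathrm{Sym}(X)$. There is an injective homomorphism $\rho:G\to\mathrm{Sym}([p])$, with $p\le|X|^2$, such that $\rho(g_1),\dots,\rho(g_r)$ is a definable list. Moreover, a single FPC formula defines $g$ from $\rho(g)$ for every $g\in G$.*

*Proof.* Let $G$ act on $X^2$ by $g*(x,y):=(x,gy)$. The diagonal $D$ of $X^2$ satisfies
$$g*D=\mathrm{graph}(g).$$
Apply Lemma 3.1 to this action and the single set $D$. Let $B_1,\dots,B_p$ be the blocks, and let $\rho$ be the action of $G$ on their indices. The list of the $\rho(g_i)$ is definable by item 3. We claim that, for all $g\in G$,
$$
g(x)=y\quad\Longleftrightarrow\quad
\exists j\ \bigl((x,x)\in B_j\ \wedge\ (x,y)\in B_{\rho(g)(j)}\bigr). \tag{2}
$$
Indeed, let $B_j$ be the block of $(x,x)$. Then $B_{\rho(g)(j)}=g*B_j$ contains $(x,g(x))$. Since $B_j\subseteq D$, this block is also contained in $\mathrm{graph}(g)$. This proves (2), which is the required formula and shows that $\rho$ is injective. ∎

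## 4 Coloured graph automorphisms

We recall the class of structures in Dahan's theorem.

**Definition 4.1** ([5, Definition 5.1]). A structure in $\mathrm{PBCG}^<_k$ has the form $\mathfrak A=(A,E,\preceq,\Phi)$. Here $(A,E)$ is a graph, $\preceq$ is a total preorder with classes $A_1,\dots,A_m$, and $\Phi$ has type $\mathrm{numb}^{k+1}\,\mathrm{elem}^2$. For each $i$, the permutations of $A_i$ among the relations $\Phi(i,\vec\nu,\cdot,\cdot)$ generate a group $\Gamma_i$ with
$$\mathrm{Aut}(\mathfrak A_i)\le\Gamma_i\le\mathrm{Sym}(A_i)\qquad\text{and}\qquad|\Gamma_i|<n^k,$$
where $\mathfrak A_i$ is the substructure induced on $A_i$. As in [5], $\Phi$ is part of the signature.

All we need from this definition is that some group with ordered generators contains every automorphism. We therefore prove a general statement first.

**Theorem 4.2.** *Over any signature, if $G\le\mathrm{Sym}(A)$ has an ordered generating set, then so does $G\cap\mathrm{Aut}(\mathfrak A)$.*

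*Proof.* Let $d\ge1$ bound the arities in the signature. In each relation of $\mathfrak A$, fix the numerical coordinates in every possible way, and pad with unconstrained coordinates to obtain subsets of $A^d$. These subsets form a definable list $U_1,\dots,U_s$. A permutation of $A$, acting coordinatewise, is an automorphism if and only if it preserves each $U_j$.

Apply Lemma 3.1 to this list and the coordinatewise action of the generators $g_1,\dots,g_r$ of $G$. Let $C_1,\dots,C_q$ be the blocks, and let $\kappa:G\to\mathrm{Sym}([q])$ be the action on their indices. Then
$$
\ker\kappa=G\cap\mathrm{Aut}(\mathfrak A). \tag{3}
$$
Indeed, an element that maps each block onto itself preserves each $U_j$, because $U_j$ is a union of blocks. Conversely, the blocks form a definable list, so by invariance every automorphism maps each block onto itself.

Take $\rho$ from Lemma 3.2. For $g\in G$, let $\hat g\in\mathrm{Sym}([p+q])$ act as $\rho(g)$ on the first $p$ points and as $\kappa(g)$ on the last $q$. The map $g\mapsto\hat g$ is an isomorphism from $G$ onto $\langle\hat g_1,\dots,\hat g_r\rangle$. It sends $\ker\kappa$ onto the pointwise stabiliser of the last $q$ points.

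The list $\hat g_1,\dots,\hat g_r$ is a definable relation on the numerical domain. By Lemma 2.1 and the Immerman–Vardi theorem, some definable list $\hat h_1,\dots,\hat h_w$ generates this stabiliser. Restricting to the first $p$ points and applying (2) defines the list $h_1,\dots,h_w$. By (3), it generates $G\cap\mathrm{Aut}(\mathfrak A)$. ∎

**Theorem 4.3** (Dahan [5, Theorem 5.9]). *For every $k$, FPC defines an ordered generating set for $\mathrm{Aut}(\mathfrak A)$ on $\mathrm{PBCG}^<_k$.*

*Proof.* Extend each generator $\Phi(i,\vec\nu,\cdot,\cdot)$ by the identity outside $A_i$. Indexed by $(i,\vec\nu)$, these permutations form an ordered generating set for $G:=\prod_i\Gamma_i$.

An automorphism of $\mathfrak A$ preserves $\preceq$, so it maps each $A_i$ onto itself. Its restriction to $A_i$ lies in $\mathrm{Aut}(\mathfrak A_i)\le\Gamma_i$. Thus $\mathrm{Aut}(\mathfrak A)\le G$, and Theorem 4.2 applies. ∎

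The bound $|\Gamma_i|<n^k$ was not used.

## 5 Accessible subgroups

Lemma 3.2 also yields the technical results from which [5] derives its main theorem. Let $\mathcal L$ be either FPC or $\mathsf{FP}+\mathsf{ord}$. About the latter we use only that it extends FPC and is closed under substitution and the formation rules of FPC.

**Definition 5.1** ([5, Definition 2.8]). Let $H\le G\le\mathrm{Sym}(A^T)$. The logic $\mathcal L$ *witnesses the $k$-accessibility of $H$ from $G$* if there are:

- a chain $G=G_0\ge\dots\ge G_{n^k}=H$ with all indices $|G_i:G_{i+1}|$ at most $n^k$;
- an $\mathcal L$-formula $\varphi_\in(i,Z)$ which, for $g\in G_i$, holds of $(i,\mathrm{graph}(g))$ exactly when $g\in G_{i+1}$.

**Theorem 5.2.** *If $\mathcal L$ defines an ordered generating set for $G$ and witnesses the $k$-accessibility of $H$ from $G$, then $\mathcal L$ defines an ordered generating set for $H$.*

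*Proof.* The formulae of Section 3 use the list of generators only as a relation, so we may substitute its $\mathcal L$-definition into them. Consider the algorithm of Lemma 2.1 on the chain $\rho(G_0)\ge\dots\ge\rho(G_{n^k})$. An oracle query $(i,\rho(g))$ is answered by $\varphi_\in(i,Z)$, with (2) substituted for $Z$.

Given the input and the answers received so far, the next query is computable in polynomial time. By the Immerman–Vardi theorem, it is definable from them. The sequence of all answers is therefore an inflationary fixed point in $\mathcal L$: each stage adds the pair consisting of the number of the first unanswered query and its answer.

By the same theorem, the output is definable from the input and this sequence. It generates $\rho(H)$, and (2) turns it into an ordered generating set for $H$. ∎

For $\mathcal L=\mathsf{FP}+\mathsf{ord}$, this is [5, Theorem 4.2]. For $\mathcal L=\mathrm{FPC}$, it extends [5, Theorem 4.10], which assumes that $G$ is abelian.

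**Remark 5.3.** On $\mathrm{PBCG}^<_k$, one may also ask for the elements of $\prod_i\Gamma_i$ that preserve $E$ but not necessarily $\Phi$. This group can be non-abelian. Following Babai [2], impose preservation of $E$ on $A_i\cup A_j$ for one pair $(i,j)$ at a time. There are at most $n^2$ steps. Each has index at most $|\Gamma_i||\Gamma_j|<n^{2k}$, since elements that agree on $A_i\cup A_j$ lie in the same coset. Theorem 5.2 therefore defines generators for this group in FPC as well.

## 6 Conclusion

An ordering of the generators lets FPC copy a permutation group to the numerical domain and recover any element from its copy. Dahan's theorem follows because the automorphism group becomes a pointwise stabiliser there. Since $|G|=|\rho(G)|$ and group orders are computable in polynomial time [8], FPC also defines the order of every group with an ordered generating set.

Two limitations identified in [5] remain. The ordering of the generators cannot simply be dropped [5, Theorem 3.3]. It also forces $G\cap\mathrm{Aut}(\mathfrak A)$ to be central in $G$ [5, Lemma 5.4], so the automorphism groups covered by Theorem 4.2 are still abelian, although the proof does not use this. Defining non-abelian automorphism groups requires a weaker hypothesis on the generators.
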